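\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\dd}{{\rm d}}
\newcommand{\hp}{h_{1T}^{\perp(1)}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cP}{{\cal P}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\result}[1]{\medskip\noindent{\bf Result #1.}\ }
\newcommand{\derivation}{\medskip\noindent{\it Proof.}\ }

\begin{document}

\title{Quark orbital angular momentum:\\
       how much do GPDs and TMDs tell us without a model?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In several quark models the orbital angular momentum of quarks equals minus a
moment of pretzelosity. We derive relations that hold for light-front states
of positive norm with any number of gluons and sea quarks. The GPDs $H$ and
$\bar E_T$ fix the least transverse momentum that quarks can have, and the
states that attain it are single-orbital quark models. The canonical orbital
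angular momentum equals an integral over $H$, $\widetilde H$ and $\bar E_T$,
up to an error bounded by the excess of the TMD width over this minimum. The
pretzelosity relation follows with a remainder controlled by leading-twist
data. Examples show that the error cannot be removed.
\end{abstract}

\section{Introduction}

Generalized parton distributions (GPDs) tell us where a quark is found in the
transverse plane \cite{Burkardt,DH}. Transverse momentum dependent
distributions (TMDs) tell us how it moves there. Orbital angular momentum
(OAM) correlates position with momentum, so neither set of functions displays
it directly. The kinetic OAM nevertheless follows from GPDs by Ji's sum rule
\cite{Ji}. Our subject is the canonical OAM of Jaffe and Manohar \cite{JM},
for which the known exact formulae need generalized TMDs \cite{Wigner} or
twist-three correlators \cite{HY}.

Avakian, Efremov, Schweitzer, Teryaev and Zavada \cite{source} asked whether
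leading-twist TMDs give access to OAM. They reviewed the evidence from quark
models \cite{She,bag} for
\begin{equation}\label{model}
  L_z^q=-\int\dd x\;h_{1T}^{\perp(1)q}(x),\qquad
  h_{1T}^{\perp(1)q}(x)=\int\dd^2p\,\frac{p^2}{2M^2}\,h_{1T}^{\perp q}(x,p),
\end{equation}
where $h_{1T}^\perp$ is pretzelosity and $p$ the transverse momentum. In these
models (\ref{model}) comes together with the relation \cite{bag08}
\begin{equation}\label{tmdrel}
  g_1^q-h_1^q=h_{1T}^{\perp(1)q}.
\end{equation}
Lorc\'e and Pasquini \cite{LP} extended (\ref{model}) to a class of
spherically symmetric wave functions. Maynard and Schweitzer \cite{MS} recently
lifted it, in the bag model, to an identity between generalized TMDs. In each
case the form of the wave function is assumed, and for other forms
(\ref{model}) fails \cite{LiuMa}. Without a model, Burkardt and Schnell
\cite{BS} bounded from below the probability of finding quarks with positive
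OAM. Their bound does not constrain the net OAM.

Here the assumption about the wave function is replaced by a quantity defined
through GPDs and TMDs, the \emph{excess transverse momentum}.
Section~\ref{key} introduces it and shows that it detects single-orbital quark
models. Section~\ref{oam} gives a sum rule for the canonical OAM whose error is
bounded by the excess. Section~\ref{pretzel} does the same for (\ref{model}),
and Section~\ref{sharp} shows in what sense the bounds are optimal.

\section{The key quantity: excess transverse momentum}\label{key}

We assume that the nucleon is a state of positive norm in a light-front Fock
space, covariant under rotations about the $z$-axis and under reflections in
planes containing that axis. In QCD this refers to the regulated theory in
light-cone gauge, with the boundary condition matched to the gauge link
\cite{BJY}. This is the setting of the usual positivity bounds \cite{BBHM,DH},
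which need not survive $\overline{\rm MS}$ subtraction \cite{CRS}. Nothing is
assumed about Fock content, dynamics or spherical symmetry.

We fix a flavor and a momentum fraction $x$, and suppress both. Antiquarks are
treated in the same way. Removing one quark from a nucleon of helicity
$\Lambda$ leaves an amplitude $\Psi^\Lambda(\vec p\,)$. It is a two-component
spinor in the quark helicity, and its entries $\Psi^\Lambda_\pm$ are vectors in
the Hilbert space of the spectators, described by their intrinsic variables
\cite{overlap}. A nucleon with spin vector $S$ has the corresponding
superposition $\Psi_S$, and the TMDs are given by
\begin{align}
 \|\Psi_S\|^2&=f_1-\frac{\varepsilon^{jk}p^jS_T^k}{M}f_{1T}^\perp,\qquad
 \la\Psi_S,\sigma_z\Psi_S\ra=S_Lg_1+\frac{\vec p\cdot\vec S_T}{M}g_{1T},
 \nonumber\\
 \la\Psi_S,\sigma^j\Psi_S\ra&=S_T^jh_1+S_L\frac{p^j}{M}h_{1L}^\perp
 +\frac{\varepsilon^{jk}p^k}{M}h_1^\perp
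 +\frac{(p^jp^k-\frac12p^2\delta^{jk})S_T^k}{M^2}h_{1T}^\perp .\label{tmds}
\end{align}
From now on a TMD written without the argument $p$ is integrated over $\vec p$.

The variable $\vec r=(r,\phi)$ conjugate to $\vec p$ is related to the impact
parameter by $\vec b=(1-x)\vec r$ \cite{Burkardt}. Let $\Psi=\Psi^+(\vec r\,)$,
and let $\la O\ra$ be the average of $\la\Psi,O\Psi\ra$ over $\phi$ at fixed
$r$. An integral sign without a measure means $\int\dd^2r$. With
$\sigma_\phi=\vec\sigma\cdot(\hat z\times\hat r)$ and
$\bar E_T=E_T+2\widetilde H_T$, the GPDs at zero skewness give \cite{DH}
\begin{equation}\label{dens}
 \bigl(n,\,g,\,t\bigr)\equiv
 \bigl(\la1\ra,\,\la\sigma_z\ra,\,\la\sigma_\phi\ra\bigr)
 =(1-x)^2\Bigl(H(x,b),\ \widetilde H(x,b),\
 \frac{\partial_b\bar E_T(x,b)}{2M}\Bigr).
\end{equation}
The ratio $\cP=t/n\in[-1,1]$ is the transverse polarization of quarks at
impact parameter $b$ in an unpolarized nucleon. With $l=-i\partial_\phi$, the
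OAM and the spin-orbit correlation at fixed $x$ are
\begin{equation}
  \ell=\int\la l\ra,\qquad C=\int\la\sigma_zl\ra .
\end{equation}
The Jaffe--Manohar OAM is $\int\dd x\,(1-x)\,\ell$ \cite{Wigner}. In the
diquark model (\ref{model}) refers to $\int\dd x\,\ell$ instead \cite{LiuMa}.
In models with a fixed center, such as the bag, $b=r$ and the factors $1-x$ are
absent. All our statements hold at fixed $x$, so either weight may be used.

From $H$ and $\bar E_T$ we build the radial functions
\begin{equation}\label{uv}
  u=\sqrt{\frac{n+t}{2}},\qquad v=\sqrt{\frac{n-t}{2}},\qquad
  a_0=\frac{u+v}{\sqrt2},\qquad a_1=\frac{u-v}{\sqrt2},
\end{equation}
and the Hankel transforms $\hat a_m(p)=\int_0^\infty\dd r\,rJ_m(pr)\,a_m(r)$.

\result{1} For every state and every $\mu>0$,
\begin{equation}\label{resolvent}
  \int\dd^2p\,\frac{f_1(p)}{p^2+\mu^2}\;\le\;
  \int\dd^2p\,\frac{\hat a_0(p)^2+\hat a_1(p)^2}{p^2+\mu^2}.
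\end{equation}
Equality holds for one $\mu$, and then for all $\mu$, if and only if
\begin{equation}\label{minimal}
  \Psi=\bigl(a_0(r)+a_1(r)\,\sigma_\phi\bigr)\chi
\end{equation}
with a unit vector $\chi$ independent of $\vec r$. We call such states
\emph{minimal}. Moreover,
\begin{equation}\label{Kmin}
  K\equiv\int\dd^2p\,p^2f_1(p)\;\ge\;
  K_{\min}\equiv\int\Bigl(a_0'^2+a_1'^2+\frac{a_1^2}{r^2}\Bigr),
\end{equation}
with equality for minimal states. The \emph{excess} is $\delta K=K-K_{\min}$.

\medskip
The state (\ref{minimal}) reproduces the given $n$ and $t$. The bounds are
therefore attained for any $H$ and $\bar E_T$ allowed by positivity. For $t=0$,
(\ref{Kmin}) is the Hoffmann-Ostenhof inequality of density functional theory
\cite{HO}; see \cite{Tellgren} for versions with spin and \cite{LL} for the
method of comparing a function with its modulus. The additional ingredient here
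is that $j=l+\sigma_z/2$ commutes with $\sigma_\phi$ and is a half-integer.

\derivation
Expand $\Psi$ in eigenfunctions of $j$. With $s=|j|-\frac12=0,1,2,\dots$,
\begin{equation}
 \Psi=\sum_{j>0}\begin{pmatrix}A_j(r)\,e^{is\phi}\\
 iB_j(r)\,e^{i(s+1)\phi}\end{pmatrix}
 +\sum_{j<0}\begin{pmatrix}-iB_j(r)\,e^{-i(s+1)\phi}\\
 A_j(r)\,e^{-is\phi}\end{pmatrix}.
\end{equation}
Collect the coefficients into vectors $A=(A_j)$ and $B=(B_j)$, on which $s$ and
$\epsilon={\rm sign}\,j$ act diagonally. Then $\sigma_\phi$ exchanges $A$ and
$B$. On $A$ one has $\sigma_z=\epsilon$ and $l=\epsilon s$. On $B$ one has
$\sigma_z=-\epsilon$ and $l=\epsilon(s+1)$. The vectors $U=(A+B)/\sqrt2$ and
$V=(A-B)/\sqrt2$ have lengths $\|U\|=u$ and $\|V\|=v$. Hence
\begin{equation}\label{D}
 \begin{gathered}
 D\equiv uv-\re\la U,V\ra\ge0,\\
 \|A\|^2=a_0^2-D,\qquad\|B\|^2=a_1^2+D,\qquad\re\la A,B\ra=a_0a_1,
 \end{gathered}
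\end{equation}
and
\begin{equation}\label{Delta}
  \la|l|\ra=a_1^2+\Delta,\qquad\Delta\equiv\la s\ra+D\ge0 .
\end{equation}

Let $G_m$ be the operator $(p^2+\mu^2)^{-1}$ restricted to $|l|=m$. It acts on
radial functions and has two properties. First,
\[
 \la F,G_mF\ra=\max_\psi\Bigl[2\,\re\la\psi,F\ra
 -\int\Bigl(|\psi'|^2+\frac{m^2|\psi|^2}{r^2}+\mu^2|\psi|^2\Bigr)\Bigr]
\]
is strictly decreasing in $m$ for $F\neq0$. Second, the kernel of $G_m$ is the
angular average of $\cos(m\phi)$ times the strictly positive Green function of
$-\nabla^2+\mu^2$. So $G_\pm=(G_0\pm G_1)/2$ have strictly positive kernels.
The left side of (\ref{resolvent}) is therefore
\begin{align*}
 \la A,G_sA\ra+\la B,G_{s+1}B\ra
 &\le\la A,G_0A\ra+\la B,G_1B\ra\\
 &=\la U,G_+U\ra+\la V,G_+V\ra+2\,\re\la U,G_-V\ra\\
 &\le\la u,G_+u\ra+\la v,G_+v\ra+2\la u,G_-v\ra\\
 &=\la a_0,G_0a_0\ra+\la a_1,G_1a_1\ra ,
\end{align*}
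which is the right side. The second inequality is the Cauchy--Schwarz
inequality for each pair of radii. Equality in the first step requires that
only $s=0$ occurs. Equality in the second requires $U=u\chi$ and $V=v\chi$
almost everywhere, with one unit vector $\chi$. Together these give
(\ref{minimal}). The converse is immediate.

Finally, $K=\int(\|U'\|^2+\|V'\|^2+\la l^2\ra/r^2)$ and
$a_0'^2+a_1'^2=u'^2+v'^2$. For finite $K$ this gives
\begin{equation}\label{excess}
 \delta K=\int\Bigl[\bigl(\|U'\|^2-u'^2\bigr)+\bigl(\|V'\|^2-v'^2\bigr)
 +\frac{e}{r^2}\Bigr],\qquad e\equiv\la l^2\ra-a_1^2 .
\end{equation}
The first two terms are non-negative because $|u'|\le\|U'\|$ and
$|v'|\le\|V'\|$. Since $l$ is an integer, $l^2\ge|l|$, and so
$e\ge\Delta\ge0$. All three terms vanish for (\ref{minimal}). \hfill$\square$

\section{GPDs and Orbital Angular Momentum}\label{oam}

The central values of our sum rules contain only GPDs:
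\begin{align}
 \ell_0&=\frac12\int\dd^2b\;\widetilde H(x,b)
 \Bigl(\frac{1}{\sqrt{1-\cP^2}}-1\Bigr)
 =\int\frac{g\,a_1^2}{a_0^2-a_1^2},\label{l0}\\
 \beta&=\frac12\int\dd^2b\;H(x,b)\Bigl(1-\sqrt{1-\cP^2}\Bigr)=\int a_1^2 .
\end{align}
The integral (\ref{l0}) converges because
$|g|=2|\re\la U,\epsilon V\ra|\le2uv=a_0^2-a_1^2$. Its integrand is set to zero
where $uv=0$. For the errors we need four further quantities, all fixed by $H$
and $\bar E_T$:
\begin{equation}\label{defs}
 \begin{gathered}
 R^2=\int r^2n,\qquad\Gamma(r)=\frac{n\cP^2}{\sqrt{1-\cP^2}},\qquad
 \bar\Gamma=\int\Gamma,\\
 W(\omega)=\int\Bigl[(\omega ru-y_u)_+^2+(\omega rv-y_v)_+^2\Bigr].
 \end{gathered}
\end{equation}
Here $z_+=\max(z,0)$, $y_u=-u'+(u-v)/(2r)$ and $y_v=-v'+(v-u)/(2r)$.

\result{2} Let $K$ and $R^2$ be finite, and put
\begin{equation}\label{Dstar}
 \Delta_*=\min\Bigl\{\sqrt{\delta K\,R^2},\
 \inf_{\omega>0}\frac{\delta K+W(\omega)}{2\omega}\Bigr\}.
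\end{equation}
Then
\begin{equation}\label{Cbound}
  |C+\beta|\le\Delta_* .
\end{equation}
If also $\bar\Gamma<\infty$, then
\begin{equation}\label{main}
 |\ell-\ell_0|\;\le\;{\cal E}\equiv
 \min\Bigl\{\sqrt{\Delta_*(\Delta_*+\bar\Gamma)},\
 \Bigl[\delta K\int r^2(n+\Gamma)\Bigr]^{1/2}\Bigr\},
\end{equation}
where the second entry is omitted if its integral diverges.

\medskip
The GPDs thus supply the value of the OAM, and the width of the unpolarized TMD
supplies the error bar. The error vanishes with the excess.

\derivation
We first bound the two errors by $\Delta$, and then bound $\Delta$ by the
excess. From (\ref{D}),
\[
 \la\sigma_zl\ra+a_1^2=\la A,sA\ra-\la B,sB\ra-D ,
\]
whose modulus is at most $\Delta$. With $\bar\Delta=\int\Delta$ this gives
\begin{equation}\label{Clocal}
  |C+\beta|\le\bar\Delta .
\end{equation}
Next, $\la l\ra=\la\epsilon s\ra+\la B,\epsilon B\ra$ and
$g=\la A,\epsilon A\ra-\la B,\epsilon B\ra$. Therefore
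\begin{equation}\label{identity}
 \la l\ra-\frac{g\,a_1^2}{a_0^2-a_1^2}=\la\epsilon s\ra+
 \frac{\re\la a_0B-a_1A,\ \epsilon\,(a_0B+a_1A)\ra}{a_0^2-a_1^2}.
\end{equation}
By (\ref{D}) the two norms are
\[
 \|a_0B-a_1A\|^2=(a_0^2-a_1^2)D,\qquad
 \|a_0B+a_1A\|^2=(a_0^2-a_1^2)(D+\Gamma),
\]
where we used $\Gamma=4a_0^2a_1^2/(a_0^2-a_1^2)$. So the modulus of
(\ref{identity}) is at most
\begin{equation}\label{local}
 \la s\ra+\sqrt{D(D+\Gamma)}\le\sqrt{\Delta(\Delta+\Gamma)}.
\end{equation}
The last step follows by squaring and using $2\sqrt{D(D+\Gamma)}\le2D+\Gamma$.
Integration and the Cauchy--Schwarz inequality give
$|\ell-\ell_0|\le[\bar\Delta(\bar\Delta+\bar\Gamma)]^{1/2}$.

We know that $\Delta\le e$, and we claim that also $\Delta^2\le ne$. For
$\Delta\le n$ this is immediate. For $\Delta>n$ it follows from
$n\la l^2\ra\ge\la|l|\ra^2=(a_1^2+\Delta)^2\ge\Delta^2+na_1^2$. Hence
$\Delta\le\sqrt{ne}$, and the right side of (\ref{local}) is at most
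$\sqrt{e(n+\Gamma)}$. Since $\int e/r^2\le\delta K$ by (\ref{excess}), the
Cauchy--Schwarz inequality gives $\bar\Delta\le\sqrt{\delta K R^2}$ and the
second entry of (\ref{main}).

It remains to bound $\bar\Delta$ by the second entry of (\ref{Dstar}). For a
radial function $F$ of finite energy and $m\ge0$ one has
$\int(|F'|^2+m^2|F|^2/r^2)=\int|F'-mF/r|^2$. Indeed, the cross term is a total
derivative, and $F$ vanishes at both ends when $m\neq0$. Applying this to $A$
and $B$, and then to $a_0$ and $a_1$, we find
\[
 K=\int\bigl(\|Y_u\|^2+\|Y_v\|^2\bigr),\qquad
 K_{\min}=\int\bigl(y_u^2+y_v^2\bigr),
\]
where
\[
 Y_u=-U'+\frac{sU}{r}+\frac{U-V}{2r},\qquad
 Y_v=-V'+\frac{sV}{r}+\frac{V-U}{2r}.
\]
The component of $Y_u$ along $U$ is
\[
 \frac{\re\la U,Y_u\ra}{u}=y_u+\frac{\Delta_u}{ru},\qquad
 \Delta_u=\la U,sU\ra+\frac D2\ge0 .
\]
For $z\ge0$ and real $y,w$ one has $(y+z)^2\ge y^2+2wz-(w-y)_+^2$. Taking
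$w=\omega ru$ gives
\[
 \|Y_u\|^2\ge y_u^2+2\omega\Delta_u-(\omega ru-y_u)_+^2 .
\]
This also holds almost everywhere on the set $u=0$, where $\Delta_u=0$ and
$\|Y_u\|=|y_u|$. The same argument applies to $V$, and
$\Delta_u+\Delta_v=\Delta$. Adding and integrating, we obtain
$\delta K\ge2\omega\bar\Delta-W(\omega)$. Thus $\bar\Delta\le\Delta_*$.
\hfill$\square$

\medskip
If $\bar\Gamma$ diverges, one may set $\Gamma=0$ on any set $\Omega$ of radii
and add $\int_\Omega n$ to ${\cal E}$. The reason is that the left side of
(\ref{identity}) never exceeds $\la s\ra+\|B\|^2+a_1^2\le\Delta+n$ in modulus.

The bound on $\bar\Delta$ contains a known uncertainty relation. Dropping the
subscripts $+$ in (\ref{defs}) and integrating by parts gives
$W(\omega)\le\omega^2R^2-2\omega(f_1+\beta)+K_{\min}$. Hence
\begin{equation}\label{uncert}
 \int\la|l|\ra\le\beta+\Delta_*\le f_1(N-1),\qquad
 N=\frac{\sqrt{KR^2}}{f_1}=\frac{\sqrt{\la p^2\ra\la b^2\ra}}{1-x},
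\end{equation}
where $\la p^2\ra$ and $\la b^2\ra$ are the usual normalized widths. The outer
inequality is known for optical vortex beams \cite{Vallone}. Unlike
(\ref{main}), it says nothing about the sign of $\ell$.

There is also a version that avoids chiral-odd GPDs. Consider the spinor
$\Phi=(\Psi^-_+,\Psi^+_+)$, in which the nucleon helicity takes the place of
the quark helicity. A reflection reverses both helicities and $l$. So $\Phi$
has the same $n$, $f_1(p)$ and $\la|l|\ra$ as $\Psi$, and its spin-orbit
correlation is $-\ell$. By Eq.~(7) of \cite{DH}, its density
$\la\sigma_\phi\ra$ is given by (\ref{dens}) with $E$ in place of $\bar E_T$.
The proofs above used no other property of the spinor. Marking this replacement
by a label $E$, we obtain
\begin{equation}\label{Eversion}
  |\ell-\beta_E|\le\Delta_*^E .
\end{equation}
Now $\beta_E\ge\int t_E^2/(4n)\ge(\int rt_E)^2/(4R^2)$, and
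$|\int rt_E|=|E(x,0,0)|/[(1-x)M]$. Together with (\ref{uncert}) this yields a
bound in terms of the lowest moments alone,
\begin{equation}\label{moments}
 \frac{E(x,0,0)^2}{2M^2f_1\la b^2\ra}-f_1(N-1)\;\le\;\ell\;\le\;f_1(N-1).
\end{equation}
For $\Phi$, the inequality $\|B\|^2\ge a_1^2$ is a pointwise form of the
argument of \cite{BS}. The TMD width is what turns it into a statement about
the net OAM.

\section{Pretzelosity without a Model}\label{pretzel}

Result 2 already provides a test of (\ref{model}): at each $x$ the violation
$\ell+\hp$ lies within ${\cal E}$ of the leading-twist quantity $\ell_0+\hp$.
We now relate it to the violation of (\ref{tmdrel}). Assume that $|\cP|$ is not
identically one, so that $f_1-2\beta=\int\sqrt{n^2-t^2}>0$, and define
\begin{equation}
 \kappa=\frac{\beta}{f_1-2\beta},\qquad
 Z=\ell+\hp-\kappa\bigl(g_1-h_1-\hp\bigr).
\end{equation}
Let $\gamma$ be the largest constant such that
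$\int n|\nabla F|^2\ge\gamma\int n|F-\bar F|^2$ for all $F$, where
$\bar F=\int nF/f_1$. It depends only on $H$. If $-\ln n$ is a smooth,
increasing and convex function of $r$, then $\gamma\ge f_1/R^2$ by the theorem
of \cite{BJM} in two dimensions.

\result{3} (a) If (\ref{resolvent}) is an equality, then $Z=0$. For
$\bar E_T\neq0$ it follows that $\ell=-\hp$ holds if and only if the
$p$-integrated relation (\ref{tmdrel}) holds. In that case both relations hold
at every $p$.

(b) For any state with finite $K$ and $R^2$, $n>0$, $\gamma>0$ and
$|\cP|\le\cP_0<1$,
\begin{equation}\label{stable}
 |Z|\le\Delta_*+2(2+3\kappa)
 \Bigl[\,3\,\frac{1+\cP_0}{1-\cP_0}\,\frac{f_1\,\delta K}{\gamma}\Bigr]^{1/2}.
\end{equation}

\derivation
(a) Result 1 applies to both nucleon helicities, with the same $a_0$ and $a_1$.
In momentum space, with $\phi$ now the azimuth of $\vec p$, this means
\[
 \Psi_S=(\hat a_0-i\hat a_1\sigma_\phi)\chi_S .
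\]
The vector $\la\chi_S,\vec\sigma\chi_S\ra$ is affine in $S$. By the rotation
and reflection symmetries it equals $P_LS_L\hat z+P_T\vec S_T$, with two
numbers $P_L$ and $P_T$. The rest of the calculation is that of the quark
models \cite{LP}.

The prefactor of $\chi_S$ is $(\hat a_0^2+\hat a_1^2)^{1/2}$ times a spin
rotation about $\hat z\times\hat p$, by an angle whose cosine is
$(\hat a_0^2-\hat a_1^2)/(\hat a_0^2+\hat a_1^2)$. Comparing the spin
components along $\hat z$, $\hat p$ and $\hat z\times\hat p$ with (\ref{tmds})
gives
\begin{equation}\label{modelTMD}
 g_1(p)=P_L(\hat a_0^2-\hat a_1^2),\qquad h_1(p)=P_T\hat a_0^2,\qquad
 \frac{p^2}{2M^2}h_{1T}^\perp(p)=-P_T\hat a_1^2 .
\end{equation}
The term with $\hat a_1$ carries $l=+1$ when it acts on the upper component of
$\chi$, and $l=-1$ on the lower one. So the OAM density is $P_L\hat a_1^2$.
Since $\int\dd^2p\,\hat a_1^2=\beta$ and $\int\dd^2p\,\hat a_0^2=f_1-\beta$,
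\[
 \ell+\hp=(P_L-P_T)\beta,\qquad g_1-h_1-\hp=(P_L-P_T)(f_1-2\beta).
\]
This proves $Z=0$. For $\beta>0$ either relation is equivalent to $P_L=P_T$,
and then both hold at every $p$. Note that the calculation did not use the
normalization of $\chi$.

(b) Let $X=(a_0+a_1\sigma_\phi)^{-1}\Psi$. Its components are
$U_X=U/(\sqrt2u)$ and $V_X=V/(\sqrt2v)$, each of squared length $\frac12$.
Hence
\[
 \|U'\|^2-u'^2=2u^2\|U_X'\|^2,\qquad\|V'\|^2-v'^2=2v^2\|V_X'\|^2,
\]
\[
 e\ge\la s^2\ra+D=2u^2\|sU_X\|^2+2v^2\|sV_X\|^2+2uv\|B_X\|^2 .
\]
Each of $2u^2$, $2v^2$ and $2uv$ is at least $(1-\cP_0)n$. Also
$(s+1)^2\le3s^2+1$ for integer $s$, so that
$\la l^2\ra_X\le3\la s^2\ra_X+\|B_X\|^2$. Equation (\ref{excess}) then gives
\[
 \delta K\ge\frac{1-\cP_0}{3}\int n\|\nabla X\|^2
 \ge\frac{(1-\cP_0)\gamma}{3}\int n\|X-\chi\|^2,\qquad
 \chi\equiv\frac1{f_1}\int nX .
\]
Put $\Psi_0=(a_0+a_1\sigma_\phi)\chi$. Then $\int\|\Psi_0\|^2\le f_1$, because
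$\|\chi\|\le1$. The squared operator norm of $a_0+a_1\sigma_\phi$ is
$n+|t|\le(1+\cP_0)n$, so
\[
 d^2\equiv\int\|\Psi-\Psi_0\|^2\le
 3\,\frac{1+\cP_0}{1-\cP_0}\,\frac{\delta K}{\gamma}.
\]
The map $\Psi\mapsto\Psi_0$ is linear and respects rotations and reflections.
The same estimates therefore hold for every $\Psi_S$, and $Z=0$ for $\Psi_0$
by part (a).

Now write
\[
 Z=\int\la\epsilon s\ra+\int\la B,\epsilon B\ra
 -\kappa g_1+\kappa h_1+(1+\kappa)\hp .
\]
The first term vanishes for $\Psi_0$ and is at most $\bar\Delta\le\Delta_*$ in
modulus for $\Psi$. The other four quantities are expectation values of
operators of norm one. For $h_1$ and $\hp$ these are $\sigma_x$ and
$\sigma_x\cos2\phi_p+\sigma_y\sin2\phi_p$, taken at $S=\hat x$, with $\phi_p$
the azimuth of $\vec p$. Each of the four changes by at most $2d\sqrt{f_1}$
when $\Psi_0$ is replaced by $\Psi$. The moduli of their coefficients add up to
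$2+3\kappa$, which gives (\ref{stable}). \hfill$\square$

\medskip
In Refs.~\cite{She,bag,LP,MS} the form of the wave function is an input. In
part (a) it is deduced from one equality between $H$, $\bar E_T$ and $f_1(p)$,
whatever the spectators consist of. We have not optimized the constants in
part (b).

\section{How sharp are the bounds, and which models saturate them?}
\label{sharp}

A single-orbital model has $\Psi=(\alpha_0+\alpha_1\sigma_\phi)\chi$ with real
radial functions. By (\ref{uv}) it is minimal if $\alpha_0\ge|\alpha_1|$. For
the bag model with unit radius \cite{bag}, the good component of the Dirac
spinor gives
\[
 \alpha_0\pm\alpha_1\;\propto\;\int_0^{\sqrt{1-r^2}}\dd z\,
 \Bigl[\Bigl(j_0\mp\frac r\varrho\,j_1\Bigr)\cos qz
 +\frac z\varrho\,j_1\sin qz\Bigr].
\]
Here $\varrho=\sqrt{r^2+z^2}$, the spherical Bessel functions have the argument
$\omega_0\varrho$ with $\omega_0\approx2.04$, and $q=(4x-1)\omega_0$. Inside
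the bag $j_0\ge j_1\ge0$, so the integrand is non-negative for
$0\le q\le\pi/2$. The bag model is thus minimal at least for
$\frac14\le x\le0.44$. Its sharp boundary makes $K$ diverge, but
(\ref{resolvent}) and Result 3(a) still apply.

An example with finite $K$ is the spectator wave function
\[
 \Psi\propto\frac{m_0+i\vec\sigma\cdot(\hat z\times\vec p\,)}
 {(p^2+m_1^2)^\nu}\,\chi,\qquad\nu>\tfrac32,\quad m_0\ge m_1>0 .
\]
In terms of modified Bessel functions it has
$|\alpha_1|/\alpha_0=(m_1/m_0)K_{\nu-2}(m_1r)/K_{\nu-1}(m_1r)<1$, so it is
minimal. Minimality is not necessary for (\ref{model}), however. With a
Gaussian in place of the power law, $|\alpha_1|$ exceeds $\alpha_0$ in the
tail, and the relation can hold although $\delta K>0$.

The error bar (\ref{main}) can be attained at every value of the excess. For
$0\le\zeta<1$ take $\Psi^+_-=0$ and
\begin{equation}\label{example}
 \Psi^+_+=\sum_{m\ge0}
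 \Bigl[\frac{(1-\zeta)\zeta^mw^{m+1}}{\pi\,m!}\Bigr]^{1/2}
 r^me^{\pm im\phi-wr^2/2}\,\xi_m .
\end{equation}
The $\xi_m$ are orthonormal spectator states with $J_z=\mp m$, chosen
orthogonal to their mirror images, and $\Psi^-$ is the mirror image of
$\Psi^+$. With $w_0=(1-\zeta)w$ one finds $t=0$ and
\[
 n=g=\frac{w_0}{\pi}e^{-w_0r^2},\qquad K_{\min}=w_0,\qquad
 K=\frac{w_0}{(1-\zeta)^2},\qquad\ell=\pm\frac{\zeta}{1-\zeta}.
\]
Here $\ell_0=\bar\Gamma=0$ and $W(\omega)=(\omega-w_0)_+^2/w_0$. Choosing
$\omega=w$ in (\ref{Dstar}) gives ${\cal E}\le\zeta/(1-\zeta)=|\ell|$. So both
ends of the interval (\ref{main}) are reached, for every $K\ge K_{\min}$ at
fixed GPDs. The two states in (\ref{example}) have the same eight TMDs and the
same leading-twist GPDs at zero skewness. No formula built from these functions
alone can therefore give $\ell$ exactly for all states.

The square root of $\delta K$ in (\ref{main}) is also unavoidable when
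$\bar E_T\ne0$. Start from any minimal state with finite $K$, $t\not\equiv0$
and $P_L=\cos\theta$, $0<\theta<\pi$. In SU(6) models $P_L$ is $\frac23$ for
$u$ quarks and $-\frac13$ for $d$ quarks. For a smooth function $\eta(r)$ with
compact support in $r>0$, set $\theta_\pm=(\theta\pm\eta)/2$ and
\[
 (U,V)_{j=1/2}=(u\cos\theta_+,\,v\cos\theta_-)\,\xi_0,\qquad
 (U,V)_{j=-1/2}=(u\sin\theta_+,\,v\sin\theta_-)\,\xi_1 ,
\]
where $\xi_0$ and $\xi_1$ are now unit spectator states with $J_z=0$ and $1$.
The densities $n$, $t$ and $g=2uv\cos\theta$ do not depend on $\eta$, while
\begin{align*}
 \ell-\ell_0&=-\frac12\int\bigl[t\sin\theta\sin\eta
 +n\cos\theta\,(1-\cos\eta)\bigr],\\
 \delta K&=\int\Bigl[\frac{n\eta'^2}{4}+\frac{uv(1-\cos\eta)}{r^2}\Bigr].
\end{align*}
If $\int t\eta\neq0$ and $\eta$ is scaled to zero, the first expression is of
first order and the second is of second order.

To use the bounds one needs $H$, $\widetilde H$ and $\bar E_T$, or $H$ and $E$,
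together with $f_1(p)$ at a common scale. We have not evaluated them with data.
The perturbative tail of $f_1(p)$ makes $K$ grow with the cutoff, so the error
bars can be small only at a low scale. How close the nucleon comes to a minimal
state there remains open.

\section{Conclusions}

For light-front states of positive norm, under the conditions stated in
Results 2 and 3, the canonical quark OAM at fixed $x$ obeys
\begin{align}
 \ell&=\frac12\int\dd^2b\;\widetilde H
 \Bigl[\Bigl(1-\frac{(\partial_b\bar E_T)^2}{4M^2H^2}\Bigr)^{-1/2}-1\Bigr]
 +O\bigl(\sqrt{\delta K}\,\bigr),\\
 \ell&=-\hp+\kappa\bigl(g_1-h_1-\hp\bigr)+O\bigl(\sqrt{\delta K}\,\bigr).
\end{align}
The remainders are bounded explicitly by (\ref{main}) and (\ref{stable}), and
the bounds contain only leading-twist GPDs and TMDs. The excess $\delta K$
compares the width of the unpolarized TMD with the least width that the GPDs
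allow. The model relation (\ref{model}) is recovered when the excess vanishes
and (\ref{tmdrel}) holds. Both conditions can in principle be checked without
any knowledge of the wave function.

\begin{thebibliography}{99}

\bibitem{Burkardt} M.~Burkardt, Int. J. Mod. Phys. A {\bf 18}, 173 (2003).

\bibitem{DH} M.~Diehl and Ph.~H\"agler, Eur. Phys. J. C {\bf 44}, 87 (2005),
hep-ph/0504175.

\bibitem{Ji} X.~Ji, Phys. Rev. Lett. {\bf 78}, 610 (1997).

\bibitem{JM} R.~L.~Jaffe and A.~Manohar, Nucl. Phys. B {\bf 337}, 509 (1990).

\bibitem{Wigner} C.~Lorc\'e and B.~Pasquini, Phys. Rev. D {\bf 84}, 014015
(2011); Y.~Hatta, Phys. Lett. B {\bf 708}, 186 (2012); C.~Lorc\'e, B.~Pasquini,
X.~Xiong and F.~Yuan, Phys. Rev. D {\bf 85}, 114006 (2012).

\bibitem{HY} Y.~Hatta and S.~Yoshida, JHEP {\bf 10}, 080 (2012).

\bibitem{source} H.~Avakian, A.~V.~Efremov, P.~Schweitzer, O.~V.~Teryaev and
P.~Zavada, arXiv:1008.1921.

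\bibitem{She} J.~She, J.~Zhu and B.-Q.~Ma, Phys. Rev. D {\bf 79}, 054008
(2009).

\bibitem{bag} H.~Avakian, A.~V.~Efremov, P.~Schweitzer and F.~Yuan,
Phys. Rev. D {\bf 81}, 074035 (2010).

\bibitem{bag08} H.~Avakian, A.~V.~Efremov, P.~Schweitzer and F.~Yuan,
Phys. Rev. D {\bf 78}, 114024 (2008).

\bibitem{LP} C.~Lorc\'e and B.~Pasquini, Phys. Lett. B {\bf 710}, 486 (2012),
arXiv:1111.6069; Phys. Rev. D {\bf 84}, 034039 (2011).

\bibitem{MS} B.~Maynard and P.~Schweitzer, arXiv:2605.06412.

\bibitem{LiuMa} T.~Liu and B.-Q.~Ma, Phys. Lett. B {\bf 741}, 256 (2015),
arXiv:1501.00062.

\bibitem{BS} M.~Burkardt and G.~Schnell, Phys. Rev. D {\bf 74}, 013002 (2006),
hep-ph/0510249.

\bibitem{BJY} A.~V.~Belitsky, X.~Ji and F.~Yuan, Nucl. Phys. B {\bf 656}, 165
(2003).

\bibitem{BBHM} A.~Bacchetta, M.~Boglione, A.~Henneman and P.~J.~Mulders,
Phys. Rev. Lett. {\bf 85}, 712 (2000).

\bibitem{CRS} J.~Collins, T.~C.~Rogers and N.~Sato, Phys. Rev. D {\bf 105},
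076010 (2022).

\bibitem{overlap} M.~Diehl, T.~Feldmann, R.~Jakob and P.~Kroll, Nucl. Phys. B
{\bf 596}, 33 (2001); S.~J.~Brodsky, M.~Diehl and D.~S.~Hwang, Nucl. Phys. B
{\bf 596}, 99 (2001).

\bibitem{HO} M.~Hoffmann-Ostenhof and T.~Hoffmann-Ostenhof, Phys. Rev. A
{\bf 16}, 1782 (1977).

\bibitem{Tellgren} E.~I.~Tellgren, arXiv:1802.04238.

\bibitem{LL} E.~H.~Lieb and M.~Loss, {\it Analysis}, 2nd ed. (AMS, 2001),
Ch.~7.

\bibitem{Vallone} G.~Vallone {\it et al.}, Phys. Rev. A {\bf 94}, 023802
(2016).

\bibitem{BJM} M.~Bonnefont, A.~Joulin and Y.~Ma, J. Funct. Anal. {\bf 270},
2456 (2016).

\end{thebibliography}

\end{document}
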